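\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Lang{{\rm Lang}}
\newcommand\lcm{{\rm lcm}}

\title{Comparing and Complementing Finite Automata\\ over the Unary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a faster comparison algorithm for nondeterministic finite
automata (NFAs) over the unary alphabet, and tight bounds for Boolean
operations on unambiguous ones (UFAs). For input automata with at most $n$
states, the results are as follows.

(1) Inclusion, equality and universality of unary NFAs are decidable in
deterministic time $2^{O(n^{1/3}(\log n)^{1/6}(\log\log n)^{1/3})}$.
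The earlier bound was $2^{O((n\log n)^{1/3})}$.

(2) In the worst case, the smallest UFA for the complement of a unary UFA has
$n^{(1/4+o(1))\log n/\log\log n}$ states. This number was known only to lie
between $n^{(\log\log\log n)^{\Omega(1)}}$ and $n^{\log n+O(1)}$.

(3) In the worst case, a UFA for the union of two unary UFAs needs
$n^{\Theta(\log n/\log\log n)}$ states, and so does an NFA for the complement
of a unary UFA.
\end{abstract}

\section{Introduction}

\noindent
The automata in this paper read words over a one-letter alphabet. Two questions
are studied: how fast the languages of two NFAs can be compared, and how many
states the Boolean operations cost for UFAs. Czerwi\'nski, D\k{e}bski, Gogasz,
Hoi, Jain, Skrzypczak, Stephan and Tan \cite{CDG23} proved upper bounds for
both questions. The present work improves both bounds and shows that the second
improvement is optimal.

Chrobak's determinisation \cite{Ch86} compares two $n$-state NFAs in time
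$2^{O((n\log n)^{1/2})}$. In \cite{CDG23} this was lowered to
$2^{O((n\log n)^{1/3})}$. Fernau and Krebs \cite{FK17} had reduced $3$SAT
instances of size $m$ to the universality of NFAs with $O(m^3)$ states. Under
the Exponential Time Hypothesis (ETH), this left a gap of $(\log n)^{1/3}$ in
the exponent. Recent preprints by OpenAI \cite{OA26} and by Claude (Anthropic)
refute ETH; see \cite{Ga26,SS26} for accounts. As described by Ben Daniel
\cite{BD26}, the refutations contract tensor networks in subexponential time.
Cruz and Ben Daniel used this contraction to simulate time $t$ in space about
$t/\sqrt{\log t}$.

A fast algorithm for $3$SAT does not by itself speed up the comparison of NFAs.
The automata yield constraints given by arbitrary tables, and their direct
translation into $3$SAT has size about $n$ rather than $n^{1/3}$. What is
needed is a subexponential algorithm for table constraints, which is
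Theorem~\ref{th:count}. That theorem belongs to the line of work just cited,
and no priority is claimed for it or its method. The proof given here was not
taken from those preprints, although it may well overlap with theirs. It is
complete, so nothing below depends on them. Theorem~\ref{th:compare} combines
it with the separation of small and large primes from \cite{CDG23}.

For the complement of a unary UFA, Raskin \cite{Ra18} proved the lower bound
$n^{(\log\log\log n)^{\Omega(1)}}$, which holds even if the result may be an
NFA. D\k{e}bski \cite{De17} proved the upper bound $n^{O(\log n)}$, sharpened
to $n^{\log n+O(1)}$ in \cite{CDG23}. For the union, \cite{CDG23} records only
a quadratic lower bound. Over the binary alphabet, G\"o\"os, Kiefer and Yuan
\cite{GKY22} obtained lower bounds $n^{\log n/(\log\log n)^{O(1)}}$ for both
operations, but their languages are not unary.

The present work determines the unary complementation cost up to a factor
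$1+o(1)$ in the exponent. The upper bound refines the tree of residue classes
of \cite{CDG23}. The lower bound uses a triangular variant of the pointer
function of G\"o\"os, Pitassi and Watson \cite{GPW18}. The bound for the union
adapts arguments from \cite{GJPW18,GKY22}. The lower bound against NFAs is a
short consequence of a theorem of Pabbaraju \cite{Pa26}.
Table~\ref{tab} lists the results. None of them uses a complexity assumption.

\begin{table}[ht]
\caption{Old and new bounds. Here $\lambda=\log n/\log\log n$.}\label{tab}
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Earlier lower bound & Earlier upper bound & This paper\\
\hline
NFA comparison, time & -- & $2^{O((n\log n)^{1/3})}$
 & $2^{O((n\sqrt{\log n}\log\log n)^{1/3})}$\\
UFA complement & $n^{(\log\log\log n)^{\Omega(1)}}$ & $n^{\log n+O(1)}$
 & $n^{(1/4+o(1))\lambda}$\\
UFA symmetric difference & $n^{(\log\log\log n)^{\Omega(1)}}$
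 & $n^{\log n+O(1)}$ & $n^{(1/4+o(1))\lambda}$\\
UFA union & $\Omega(n^2)$ & $n^{\log n+O(1)}$ & $n^{\Theta(\lambda)}$\\
NFA for UFA complement & $n^{(\log\log\log n)^{\Omega(1)}}$
 & $n^{\log n+O(1)}$ & $n^{\Theta(\lambda)}$\\
\hline
\end{tabular}
\end{table}

\section{Technical Concepts and Methods}

\noindent
A word is identified with its length. The notation $[k]$ stands for
$\{1,\ldots,k\}$, and $\log$ has base $2$. The parameters $n$, $w$ and $W$ are
assumed to be sufficiently large.

\subsection{Finite Automata}

\noindent
An NFA may have several start states. It is a UFA if no word has two accepting
runs. The Chrobak Normal Form is used in the following way; see Chrobak
\cite{Ch86} and To \cite{To09} for NFAs, Jiang, McDowell and Ravikumar
\cite{JMR91} for UFAs, and \cite{CDG23} for both.

\begin{fact}\label{fact:cnf}
From an $n$-state NFA one can compute in polynomial time a number $x_0=O(n^2)$,
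a set $\mathcal M$ of positive integers with sum at most $n$, and a family of
residue classes with moduli in $\mathcal M$, such that a word $x\ge x_0$ is
accepted iff it lies in one of these classes. For a UFA, the classes can be
chosen pairwise disjoint.
\end{fact}

\noindent
These classes are called the \emph{accepting classes}. Conversely, such data
describe an automaton with a stem of length $x_0$ and one cycle for each
modulus. This automaton is a UFA if the classes are pairwise disjoint.

\subsection{Constraint Systems}

\noindent
A \emph{constraint system} has variables ranging over a domain $[D]$, and
constraints. Each constraint reads some of the variables and is given by its
full table of values $0$ and $1$. A \emph{solution} is an assignment that gives
every constraint the value $1$. A \emph{wire} is a pair consisting of a
variable, its \emph{tail}, and a constraint reading that variable, its
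\emph{head}. Variables and constraints are both called \emph{nodes}.

\subsection{Prime Numbers and Patterns}\label{sec:patterns}

\noindent
By the prime number theorem there are $O(y/\log y)$ primes up to $y$. The lower
bounds use a parameter $w$ and a set of $O(w^2)$ \emph{cells}. The same theorem
allows one to give each cell its own prime $p$ with $w^2\le p\le P$, where
$P=O(w^2\log w)$. On the word $x$, the \emph{value} of the cell is $x\bmod p$.
The tuple of all values is the \emph{content}. By the Chinese Remainder
Theorem, every content occurs.

A \emph{pattern} is the set of contents in which certain cells have prescribed
values. Its \emph{width} is the number of these fixed cells. A condition on $k$
cells can be tested by one cycle of length at most $P^k$. The next lemma is a
converse. In it, $1_L$ is the characteristic function of $L$.

\begin{lemma}\label{lem:average}
Suppose that membership in $L$ depends only on the content and that $L$ has an
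$N$-state UFA. Then $1_L=\sum_C c_C1_C$, where the $c_C$ are positive and the
$C$ are patterns of width at most $\ln N/(2\ln w)$. In particular, each $C$ is
contained in $L$.
\end{lemma}

\begin{proof}
Let $K$ be the product of the primes of all cells. By Fact~\ref{fact:cnf}, for
large $x$ one has $1_L(x)=\sum_A1_A(x)$, with the sum taken over the accepting
classes. Average this equation over the numbers $x+jK$, where $j$ runs through
a common period of the classes. The left side does not change. A class
$a\bmod m$ contributes $d/m$ if $x\equiv a\pmod d$, where $d=\gcd(m,K)$, and
contributes $0$ otherwise. The class $a\bmod d$ is a pattern, and its width $k$
satisfies $w^{2k}\le d\le N$.
\end{proof}

\noindent
Each lower bound is proved for UFAs with at most $n_w$ states, where
$\ln n_w=(\kappa+o(1))w\ln w$ for a constant $\kappa>0$. For a given $n$ one
takes the largest $w$ with $n_w\le n$. Then
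\begin{equation}\label{eq:convert}
\frac{(\ln n)^2}{\ln\ln n}=(\kappa^2+o(1))\,w^2\ln w .
\end{equation}
Thus the bounds hold for all large $n$.

\section{The Comparison Algorithm for Nondeterministic Automata}

\subsection{Counting the Solutions of a Constraint System}

\noindent
The first lemma says that the identity matrix is the sum of a matrix of low
rank and a matrix supported on nearly complementary pairs of sets. It is an
instance of the polynomial method, as used by Alman and Williams \cite{AW17}
for rigidity and by Haviv \cite{Ha18} for generalised Kneser graphs.

\begin{lemma}\label{lem:matrix}
Let $0\le\mu\le M$ and $\tau\ge1$ be integers, with $M\geq 1$. The identity
matrix indexed by the subsets of $[\mu]$ can be written as $R_1R_2+S$, with
integer matrices $R_1,R_2,S$ that have the following properties.
\begin{enumerate}
\item[(a)] $R_2$ has entries in $\{0,1\}$ and at most
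$(2\tau+3)\exp(-2\tau^2/M)\,2^\mu$ rows.
\item[(b)] If $S_{A,B}\ne0$, then $\mu-|A\triangle B|\le6\tau$.
\end{enumerate}
The matrices can be computed in time $2^{O(\mu)}$.
\end{lemma}

\begin{proof}
If $\mu\le6\tau$, let $S$ be the identity and let $R_2$ have no rows.
Otherwise define a matrix $R$ with $R_{A,B}=0$ for $|A|\ne|B|$. Its block for
the sets of size $k$ is the identity if $|k-\mu/2|>\tau$. In the remaining at
most $2\tau+1$ blocks one has $k>2\tau$, and there one puts
$$R_{A,B}=\binom{|A\cap B|-2\tau}{k-2\tau},$$
where the upper argument may be negative. This equals $1$ for $A=B$ and $0$ for
$2\tau\le|A\cap B|<k$. Hence $S=I-R$ is nonzero only in these middle blocks,
and only where $|A\cap B|<2\tau$. There
$\mu-|A\triangle B|=\mu-2k+2|A\cap B|\le6\tau$, which is (b).

In a middle block, Vandermonde's identity gives
$$R_{A,B}=\sum_{|C|\le k-2\tau}\binom{-2\tau}{k-2\tau-|C|}\,
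[C\subseteq A]\,[C\subseteq B].$$
So the block factors through the sets $C$ of size at most $\mu/2-\tau$, with a
$0$-$1$ matrix as the right factor. By Hoeffding's inequality there are at most
$\exp(-2\tau^2/M)2^\mu$ such sets. The identity blocks together have at most
twice as many rows. This gives (a).
\end{proof}

\begin{theorem}\label{th:count}
Let a constraint system over $[D]$ have at most $W$ wires, where
$2\le D\le\log W$, and let each constraint read at most $W^{1/3}$ variables.
Its number of solutions can be computed deterministically in time
$$2^{O(W(\log\log W)^2/\sqrt{\log W})}$$
times a polynomial in the length of the input.
\end{theorem}

\begin{proof}
The idea is to label the nodes by strings, and to replace every wire by a
linear combination of connections between similar labels. In each term of the
resulting expansion, some position of the labels is crossed by few connections.
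The system is then cut according to that position.

At most $W^{2/3}$ variables have more than $W^{1/3}$ wires, and all their
values can be tried within the time bound. Nodes without wires are trivial to
handle. So assume that every node has between $1$ and $W^{1/3}$ wires.

Put $\ell=\log W$, let $q$ be the power of $2$ with $\ell\le q<2\ell$, and let
$$M=\Big\lfloor\frac{\ell}{8\log q}\Big\rfloor,\qquad Q=q^M\le W^{1/8},\qquad
\tau=\big\lceil\sqrt{3M\ln\ell}\,\big\rceil,\qquad
m=\Big\lfloor\frac{6\tau W}{M}\Big\rfloor .$$
Then $\tau=\Theta(\sqrt\ell)$, $m=\Theta(W\log\ell/\sqrt\ell)$ and
$(2\tau+3)\exp(-2\tau^2/M)\le\ell^{-5}$.

\medskip\noindent\emph{Step 1: labels.}
Give every node a label in $[q]^M$. The \emph{type} of a wire is the pair
$(a,b)$ of the labels of its tail and its head. The labelling is chosen so that
\begin{equation}\label{eq:types}
\text{there are at most $2W/Q^2$ wires of each type.}
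\end{equation}
To find one, take uniform $4$-wise independent labels. The number of wires of a
fixed type has mean at most $W/Q^2$. Its variance is at most $2W^{4/3}/Q^2$,
because a wire shares a node with at most $2W^{1/3}$ wires. By Chebyshev's
inequality and a union bound over the $Q^2$ types, (\ref{eq:types}) fails with
probability at most $2Q^4/W^{2/3}<1$. Polynomials of degree at most $3$ over a
field of characteristic $2$ and size $\Theta(W)$ provide such a family of
$O(W^4)$ labellings. The algorithm tries them all.

\medskip\noindent\emph{Step 2: rewiring.}
Call two types equivalent if they have the same unordered pair $\{a_i,b_i\}$ at
every position $i$. Consider an equivalence class, and let $\mu$ be the number
of positions with $a_i\ne b_i$. Its types correspond to the subsets
$A=\{i:a_i<b_i\}$ of these $\mu$ positions. If $(a,b)$ and $(a',b')$ correspond
to $A$ and $B$, then $b$ and $a'$ differ in exactly $\mu-|A\triangle B|$
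positions. Apply Lemma~\ref{lem:matrix} to every class. This decomposes the
identity matrix indexed by all $Q^2$ types.

By (\ref{eq:types}), the wires can be divided into at most $2W/Q^2$ layers,
each containing at most one wire of each type. For each layer, restrict the
decomposition to the types present. The direct sum of these restrictions is a
decomposition
$$I=R_1R_2+S$$
of the identity matrix indexed by the wires. Here $R_2$ is a $0$-$1$ matrix
with $r\le2W/\ell^5$ rows. Let $J(e,e')$ be the set of positions in which the
labels of the head of $e$ and the tail of $e'$ differ. Then $S_{e,e'}\ne0$
implies $|J(e,e')|\le6\tau$.

\medskip\noindent\emph{Step 3: a generating polynomial.}
Let $\mathbf u_1,\ldots,\mathbf u_D$ be the unit row vectors of length $D$. For
an assignment $x$, let $\xi(x)$ be the matrix whose row $\xi_e(x)$ is
$\mathbf u_\delta$, where $\delta$ is the value of the tail of $e$.

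For a constraint $v$, let $F_v$ be the multilinear form that takes one vector
for each wire with head $v$ and agrees with the table of $v$ on unit vectors.
The product $F=\prod_vF_v$ is multilinear, with one vector argument for each
wire. The number of solutions is $\sum_xF(\xi(x))$. Introduce indeterminates
$s_1,\ldots,s_M$ and define
\begin{equation}\label{eq:y}
y_e(x)=\big(R_1R_2\,\xi(x)\big)_e+
\sum_{e'}S_{e,e'}\Big(\prod_{i\in J(e,e')}s_i\Big)\xi_{e'}(x),
\qquad Z=\sum_xF(y(x)).
\end{equation}
If all $s_i$ are set to $1$, then $y(x)=\xi(x)$. Hence the number of solutions
is the sum of the coefficients of $Z$.

The total degree of $Z$ is at most $6\tau W$. So in each of its monomials some
$s_i$ has exponent at most $m$. It therefore suffices to compute $Z$ modulo
$s_i^{m+1}$ for each $i\in[M]$, since every coefficient of $Z$ can be read off
from one of the results.

\medskip\noindent\emph{Step 4: computing $Z$ modulo $s_i^{m+1}$.}
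Say that a node lies in \emph{part} $c\in[q]$ if its label has the letter $c$
at position $i$. By (\ref{eq:types}), a part contains the tails of at most
$2W/q$ wires, and hence at most $2W/q$ variables. Let $x^c$ be the restriction
of $x$ to part $c$.

Write $R_2\xi(x)=\sum_c\theta_c(x^c)$, where $\theta_c(x^c)$ is the
contribution of the wires with tail in part $c$. It is an $r\times D$ matrix
with entries in $\{0,\ldots,W\}$. Split the sum defining $Z$ according to the
values of these $q$ matrices, and fix one tuple of values. The first summand of
$y_e(x)$ in (\ref{eq:y}) is now a constant.

Let the head of $e$ lie in part $b$. Group the other summands by the part of
the tail of $e'$ to obtain
$$y_e(x)=y_e^0+\sum_{c\ne b}\ \sum_{\delta\in[D]}g_{e,c,\delta}\,\mathbf u_\delta .$$
The vector $y_e^0$ includes the constant and depends only on $x^b$. The
polynomial $g_{e,c,\delta}$ depends only on $x^c$ and is divisible by $s_i$.

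Expand $F(y(x))$ by multilinearity. Modulo $s_i^{m+1}$, a term vanishes unless
at most $m$ wires select a summand $g_{e,c,\delta}\mathbf u_\delta$. A surviving
term is a product of the selected polynomials $g_{e,c,\delta}$ and of the forms
$F_v$. The arguments of $F_v$ are fixed unit vectors, or vectors $y_e^0$ for
wires $e$ with head $v$. Thus each factor depends on only one $x^c$. So does
each of the conditions on $\theta_c(x^c)$. The sum of the term over all
assignments that meet these conditions is therefore a product of $q$ sums, one
for each part. Each of these sums is computed by enumeration.

\medskip\noindent\emph{Running time.}
There are at most $(W+1)^{qrD}=2^{O(W/\ell^2)}$ tuples of matrices. Each of the
$q$ sums has at most $D^{2W/q}=2^{O(W\log\ell/\ell)}$ summands. The number of
surviving terms is at most
$$\sum_{j\le m}\binom Wj(qD)^j\le(3WqD/m)^m=2^{O(m\log\ell)}
=2^{O(W(\log\ell)^2/\sqrt\ell)} .$$
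All polynomials involved have at most $(6\tau W+1)^M=2^{O(\ell^2)}$
coefficients, each of bit length polynomial in $W$. A form $F_v$ is evaluated
directly from its table. The theorem follows.
\end{proof}

\subsection{Comparison with Respect to Containment}

\begin{theorem}\label{th:compare}
For unary NFAs $N_1,N_2$ with at most $n$ states, one can decide
$\Lang(N_1)\subseteq\Lang(N_2)$ in deterministic time
$$2^{O(n^{1/3}(\log n)^{1/6}(\log\log n)^{1/3})}.$$
The same bound holds for equality and for universality.
\end{theorem}

\begin{proof}
Equality and universality reduce to inclusion. Apply Fact~\ref{fact:cnf} to
both automata, and test the words below the two thresholds directly. A longer
counterexample exists iff, for some accepting class of $N_1$, there is an
integer $x$ in this class and in no accepting class of $N_2$. This gives at
most $n$ systems of conditions of the form $x\bmod m\in B_m$. In each system
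the moduli are at most $n$ and have sum at most $2n$. Fix one system and put
$$y=(n\sqrt{\log n}\,\log\log n)^{1/3}.$$

Let $d$ be the product, over the primes $p\le y$, of the largest power of $p$
not exceeding $n$. Then $d\le n^{O(y/\log y)}=2^{O(y)}$. Try all values of
$x\bmod d$.

As $y^3>n$, a modulus has at most two prime factors above $y$, counted with
multiplicity. So each condition now concerns at most two of the unknowns
$X_p=x\bmod p^2$, where $p$ is prime and $y<p\le n$. By the Chinese Remainder
Theorem, these unknowns can be chosen independently of each other and of
$x\bmod d$. A condition on two unknowns has a modulus above $y^2$, so there are
at most $k=2n/y^2$ such conditions.

Conditions on no unknown are checked at once. For each $p$, merge the
conditions on $X_p$ alone into one, which also demands $0\le X_p<p^2$. If $X_p$
occurs in no other condition, try all its values and remove it. There remain at
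most $k$ conditions on two unknowns and at most $2k$ conditions on one.

Write each $X_p$ with $O(\log n/\log\log n)$ digits in base
$D=\lfloor(\log n)/3\rfloor$, and regard the digits as variables. This gives a
constraint system whose tables have size polynomial in $n$. Its number of wires
is at most a bound $W$ with
$$W=\Theta\Big(\frac{k\log n}{\log\log n}\Big)
=\Theta\Big(\frac{n^{1/3}(\log n)^{2/3}}{(\log\log n)^{5/3}}\Big).$$
In particular $W\ge n^{1/3}$, so the hypotheses of Theorem~\ref{th:count} hold.
Since $W(\log\log W)^2/\sqrt{\log W}=O(y)$, the system is solved in time
$2^{O(y)}$. The total time is $2^{O(y)}$ as well.
\end{proof}

\section{Boolean Operations on Unambiguous Automata}

\noindent
Let $c(n)$ be the least number such that the complement of the language of
every unary UFA with at most $n$ states has a UFA with at most $c(n)$ states.
Theorems~\ref{th:upper} and~\ref{th:lower} together show that
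$$c(n)=n^{(1/4+o(1))\log n/\log\log n},\qquad\text{that is,}\qquad
\ln c(n)=\Big(\frac14+o(1)\Big)\frac{(\ln n)^2}{\ln\ln n}.$$

\subsection{Complementation: the Upper Bound}

\noindent
As in \cite{CDG23}, the integers are split into finer and finer residue
classes. There, each level gains a factor $2$. Here the moduli are rounded so
that each level gains a factor of almost $(\ln n)^2$.

\begin{theorem}\label{th:upper}
The complement of the language of an $n$-state unary UFA has a UFA with at most
$n^{(1/4+o(1))\log n/\log\log n}$ states. It can be computed within a time bound
of the same form.
\end{theorem}

\begin{proof}
Take $x_0$, $\mathcal M$ and the disjoint accepting classes from
Fact~\ref{fact:cnf}. Put $\ell=\ln n$ and $y=(\ell/\ln\ell)^2$. For a prime
$p$, let $q_p$ be the least power of $p$ with $q_p\ge y$. Call a number
\emph{round} if it is a product of powers of the $q_p$. Let $\hat m$ be the
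least round multiple of $m$, and define
$$d_0=\prod_{p<y}q_p,\qquad \rho(m,d)=\lcm(\hat m,d)/d .$$
As $q_p<y^2$ for $p<y$, one has $\ln d_0=O(y)$. Rounding does not change the
exponent of a prime $p\ge y$. For $p<y$, it multiplies the $p$-part of $m$ by a
divisor of $q_p$. Hence $\rho(m,d_0)\le m$.

Build a forest whose nodes are residue classes with round moduli. The roots,
at depth $0$, are the classes modulo $d_0$. A node $R$ with modulus $d$ is a
leaf if it meets no accepting class or is contained in one. Otherwise $R$ is an
inner node. In that case choose an accepting class that meets $R$, say with
modulus $m$. The children of $R$ are its subclasses modulo $d\,\rho(m,d)$.

\begin{claim}\label{cl:drop}
If an accepting class $B$ with modulus $m'$ meets an inner node of depth $h$
and modulus $d$, then $\rho(m',d)\le m'/y^h$.
\end{claim}

\noindent
The case $h=0$ was shown above. For the induction step, let $R'$ be an inner
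node that meets $B$, and let $d'$ be its modulus. Let its parent $R$ have
modulus $d$ and be split by the accepting class $A$ with modulus $m$. Since $m$
divides $d'$, the class $A$ either contains $R'$ or avoids it. As $R'$ is
inner, $A$ avoids it. So $A\ne B$, and the two classes are disjoint.

Both $A$ and $B$ meet $R$. If $\gcd(m,m')$ divided $d$, their residues would
agree modulo $\gcd(m,m')$, and they would intersect. Hence some prime $p$ has a
higher exponent in both $m$ and $m'$ than in $d$. As $d$, $\hat m$ and
$\hat m'$ are round, the $p$-parts of $\hat m$ and $\hat m'$ are at least $q_p$
times that of $d$. Thus $\rho(m',d')\le\rho(m',d)/q_p\le\rho(m',d)/y$, which
proves the claim.

\medskip
The modulus $m$ chosen at an inner node does not divide $d$, so $\rho(m,d)>1$.
By the claim, inner nodes have depth below $\ell/\ln y$. Let $\sigma_h$ be the
sum of the distinct moduli at depth $h$. Every modulus at depth $h+1$ has the
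form $d\,\rho(m,d)\le dm/y^h$, where $d$ is a modulus at depth $h$ and
$m\in\mathcal M$. Therefore $\sigma_{h+1}\le\sigma_h\,n/y^h$, and for every $h$
$$\ln\sigma_h\le\ln d_0+\sum_{0\le j<\ell/\ln y}(\ell-j\ln y)
\le\frac{\ell^2}{2\ln y}+O(y)=\Big(\frac14+o(1)\Big)\frac{\ell^2}{\ln\ell}.$$

The leaves partition the integers. From $x_0$ on, the complement is the
disjoint union of the leaves that meet no accepting class. So it has a UFA with
$x_0+\sum_h\sigma_h$ states. There are at most $\sigma_h$ nodes at depth $h$,
and each is processed in time polynomial in $n$.
\end{proof}

\subsection{Complementation: the Lower Bound}

\noindent
The cells are now arranged in columns. Let $q<w^2$ be a prime, and consider a
column with values $v_1,\ldots,v_h$, where $z\le h\le q$. Its \emph{syndrome of
length $z$} is
$$\Big(\sum_{r=1}^hv_rr^k\bmod q\Big)_{0\le k<z}\in\mathbb Z_q^z .$$
Vandermonde matrices are invertible, which gives the following property.
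\begin{quote}
$(*)$ If the values of all but $z$ cells of the column are given, then each
syndrome arises from exactly one way of filling these $z$ cells with values
from $[q]$.
\end{quote}

\noindent
The language below uses the idea from \cite{GPW18} of a column without zeros
that points to zeros in other columns. Two features give the constant $1/4$.
The columns have decreasing heights, and only few pointers are allowed, so that
the number of cycles is negligible.

\begin{theorem}\label{th:lower}
There are unary UFAs with at most $n$ states such that every UFA for the
complement has at least $n^{(1/4-o(1))\log n/\log\log n}$ states.
\end{theorem}

\begin{proof}
Let $z=\lceil w/\sqrt{\ln w}\,\rceil$ and $t=\lceil(\ln w)^2\rceil$, and let
$q$ be a prime with $w\le q\le2w$. For $j\in[w-z]$, column $j$ consists of the
cells $(j,r)$ with $r\in[w-j]$.

A \emph{pointer} is a map $\pi\colon[w]\to[w]$ with at most $t$ different
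values. The number of pointers is at most $w^tt^w=\exp(O(w\ln\ln w))$, which is
below $q^z$. Fix a surjection from the syndromes of length $z$ onto the
pointers. In this way the values in a column determine a pointer.

Let $L$ consist of the words for which there is a $j$ such that
\begin{enumerate}
\item[(i)] column $j$ contains no zero, and
\item[(ii)] for the pointer $\pi$ of column $j$ and every $i<j$, the pair
$(i,\pi(i))$ is a cell with value $0$.
\end{enumerate}
Here $j$ is necessarily the first column without a zero. So a word of $L$
determines both $j$ and $\pi$. For fixed $(j,\pi)$, the conditions concern
$(w-j)+(j-1)<w$ cells. One cycle for each pair $(j,\pi)$ therefore gives a UFA
for $L$ with at most $n_w=w^{t+1}t^wP^w$ states, and
$\ln n_w=(2+o(1))w\ln w$.

Call a content \emph{rich} if every column has at least $z$ zeros. Rich
contents are not in $L$.

\begin{claim}\label{cl:pattern}
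Let a pattern $C$ be disjoint from $L$ and contain a rich content. Then in each
column, $C$ fixes a zero or leaves fewer than $z$ cells free.
\end{claim}

\noindent
Suppose that this fails for column $j$, and take a rich content in $C$. Choose
$t$ rows from $[w]$ independently at random. They miss all zeros of a given
column with probability at most $(1-z/w)^t<1/w$. So some choice meets a zero in
every column. Hence there is a pointer $\pi$ such that $(i,\pi(i))$ has value
$0$ for all $i<j$. By $(*)$, the free cells of column $j$ can be given nonzero
values such that this column has the pointer $\pi$. The new content lies in
both $C$ and $L$, a contradiction. This proves the claim.

\medskip
Consider column $j$, which has height $h=w-j$. A multilinear polynomial of
degree at most $h-z$ is determined by its values on the vectors in $\{0,1\}^h$
with at most $h-z$ ones. Its coefficients depend linearly on these values. So
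there is a real function $\phi_j$ on $\{0,1\}^h$, supported on the vectors with
at least $z$ zeros, such that
\begin{equation}\label{eq:phi}
\sum_v\phi_j(v)g(v)=g(1,\ldots,1)
\quad\text{for all multilinear $g$ of degree at most $h-z$.}
\end{equation}
Let $\Phi$ be the product of the $\phi_j$, regarded as a signed measure on
contents. It is supported on rich contents. By (\ref{eq:phi}) with $g=1$, its
total mass is $1$. Hence $\Phi(\overline L)=1$.

Suppose that $\overline L$ has an $N$-state UFA. By Lemma~\ref{lem:average},
there is a pattern $C\subseteq\overline L$ of width at most $\ln N/(2\ln w)$
with $\Phi(C)\ne0$. This pattern contains a rich content with all values in
$\{0,1\}$. Moreover, $\Phi(C)=\prod_j\sum_v\phi_j(v)g_j(v)$. Here $g_j$ is the
product of $v_r$ over the cells of column $j$ fixed to $1$, and of $1-v_r$ over
those fixed to $0$.

Assume that $C$ leaves at least $z$ cells of some column $j$ free. Then $g_j$
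has degree at most $w-j-z$. By Claim~\ref{cl:pattern}, $C$ fixes a zero in this
column, so $g_j(1,\ldots,1)=0$. Now (\ref{eq:phi}) gives $\Phi(C)=0$, a
contradiction.

Thus the width of $C$ is at least
$\sum_{j=1}^{w-z}(w-j-z)=(1/2-o(1))w^2$, and so $\ln N\ge(1-o(1))w^2\ln w$.
The theorem follows from (\ref{eq:convert}) with $\kappa=2$.
\end{proof}

\subsection{Other Boolean Operations}

\begin{corollary}\label{cor:diff}
For two unary UFAs with at most $n$ states, the worst-case size of a smallest
UFA for their difference is $n^{(1/4+o(1))\log n/\log\log n}$. The same holds
for their symmetric difference.
\end{corollary}

\begin{proof}
The product of two UFAs is a UFA for the intersection. Two UFAs for disjoint
languages, placed side by side, form a UFA for the union. So $2n\,c(n)$ states
suffice. For the lower bound, let the first automaton accept all words.
\end{proof}

\noindent
The next proof compares columns with no, one and two zeros, in the spirit of
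G\"o\"os, Jayram, Pitassi and Watson \cite{GJPW18}. Its last step, the product
of two signed measures, is due to G\"o\"os, Kiefer and Yuan \cite{GKY22}.

\begin{theorem}\label{th:union}
For two unary UFAs with at most $n$ states, the worst-case size of a smallest
UFA for their union is $n^{\Theta(\log n/\log\log n)}$.
\end{theorem}

\begin{proof}
Since $L\cup H$ is the disjoint union of $L$ and $H\cap\overline L$, at most
$n+n\,c(n)$ states are needed.

For the lower bound, let $q$ be a prime with $2w\le q\le4w$, and take $w$
columns of height $q$. The pointer of a column is now its syndrome of length
$w$, read as a map $\pi\colon[w]\to[q]$. Define $L$ by conditions (i) and (ii)
above. As before, $L$ has a UFA with at most $wq^wP^{w+q}=w^{O(w)}$ states.

Consider the following probability distributions on contents.
\begin{itemize}
\item Under $\mu$, each column independently has one zero in a uniformly random
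row. All other values are independent and uniform in $[q]$.
\item The distribution $\mu_j^+$ is the same, except that column $j$ has zeros
in a uniformly random pair of rows.
\item For $\mu_j^-$, first draw a content from $\mu$. Then replace column $j$
by a uniformly random vector in $[q]^q$ whose pointer lists the rows of the $w$
zeros that were drawn.
\end{itemize}
Then $\mu(L)=\mu_j^+(L)=0$ and $\mu_j^-(L)=1$. By $(*)$, under $\mu_j^-$ any
$q-w$ cells of column $j$ are uniform and independent of the other columns.

Put $\Delta_j=\mu_j^-+\mu_j^+-2\mu$. If a pattern $C$ fixes $a$ cells of column
$j$, then
\begin{equation}\label{eq:delta}
\Delta_j(C)\ge-\frac{4a}{q}\,\mu(C).
\end{equation}
This is clear if $\mu(C)=0$ or $a>q/2$. Otherwise $a\le q-w$, and $C$ fixes at
most one zero in column $j$. If it fixes none, then
$$\mu_j^-(C)=\frac q{q-a}\,\mu(C)\ge\mu(C)\qquad\text{and}\qquad
\mu_j^+(C)=\Big(1-\frac a{q-1}\Big)\mu(C).$$
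If it fixes one, then
$$\mu_j^+(C)=\frac{2(q-a)}{q-1}\,\mu(C)\ge2\Big(1-\frac aq\Big)\mu(C).$$
In both cases (\ref{eq:delta}) follows.

The signed measure $\Psi=\mu+\frac3w\sum_j\Delta_j$ has total mass $1$, and
$\Psi(L)=3$. By (\ref{eq:delta}), $\Psi(C)\ge0$ for every pattern of width at
most $wq/12$.

Let $L_1$ and $L_2$ be copies of $L$ on two disjoint sets of cells. The product
measure $\Psi\otimes\Psi$ is nonnegative on all patterns of width at most
$wq/12$. However,
$$(\Psi\otimes\Psi)(L_1\cup L_2)=3+3-3\cdot3<0 .$$
By Lemma~\ref{lem:average}, an $N$-state UFA for $L_1\cup L_2$ must therefore
satisfy $\ln N/(2\ln w)>wq/12\ge w^2/6$. Now apply (\ref{eq:convert}).
\end{proof}

\noindent
The last result uses the following theorem of Pabbaraju \cite[Theorem~1]{Pa26}.
For every $w\ge2$ there are a function $f\colon\{0,1\}^{w^2}\to\{0,1\}$ and an
input $u$ with $f(u)=0$ that have two properties. First, $f$ is a disjunction
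of pairwise incompatible conjunctions of $O(w)$ literals each. Second, every
set of bits of $u$ that forces the value $0$ has size $\Omega(w^2)$.

\begin{theorem}\label{th:nfa}
For a unary UFA with at most $n$ states, the worst-case size of a smallest NFA
for the complement is $n^{\Theta(\log n/\log\log n)}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{th:upper}. For the lower bound, use one cell
for each argument of $f$, and read a nonzero value as the bit $1$. Let $L$ be
the set of words on which $f$ is $1$. There are $w^{O(w)}$ conjunctions. One
cycle for each gives a UFA for $L$ with $w^{O(w)}$ states.

Let an $N$-state NFA recognise $\overline L$, and take a word $x\ge N$ with
content $u$. An accepting run on $x$ contains a cycle of some length $m\le N$.
So $x+jm\in\overline L$ for all $j\ge0$. As $j$ varies, the cells whose primes
do not divide $m$ take all combinations of values. The other cells thus force
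$f$ to be $0$, and there are $\Omega(w^2)$ of them. Hence
$\ln N\ge\ln m=\Omega(w^2\ln w)$, and (\ref{eq:convert}) completes the proof.
\end{proof}

\section{Summary and Conclusion}

\noindent
(1) Unary NFAs can be compared in time $2^{n^{1/3}(\log n)^{1/6+o(1)}}$. This
bound is not shown to be optimal, and the present work does not reach
$2^{O(n^{1/3})}$. The hardest instances for the algorithm have primes of size
about $n^{1/3}(\log n)^{1/6}$, each dividing about $\sqrt{\log n}$ cycle
lengths. On these instances, Theorem~\ref{th:count} is no faster than
exhaustive search. By the reduction of Fernau and Krebs, a bound
$2^{O(n^{1/3-\varepsilon})}$ would refute the Weak Exponential Time Hypothesis
discussed in \cite{MIT26}.

(2) For unary UFAs, complement, difference and symmetric difference have state
complexity $n^{(1/4+o(1))\log n/\log\log n}$. This settles their growth up to
lower-order terms in the exponent.

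(3) Union, and complementation into an NFA, have state complexity
$n^{\Theta(\log n/\log\log n)}$. For both, the constant in the exponent is at
most $1/4+o(1)$. Its exact value remains open.

\begin{thebibliography}{99}\small

\bibitem{AW17} J.~Alman and R.~Williams. Probabilistic rank and matrix
rigidity. \emph{STOC}, 2017.

\bibitem{BD26} S.~Ben Daniel. Randomized, quantum and postselected multitape
time in deterministic space $t/\sqrt{\log t}$. arXiv:2611.01884, 2026.

\bibitem{Ch86} M.~Chrobak. Finite automata and unary languages.
\emph{Theoretical Computer Science}, 47:149--158, 1986.

\bibitem{CDG23} W.~Czerwi\'nski, M.~D\k{e}bski, T.~Gogasz, G.~Hoi, S.~Jain,
M.~Skrzypczak, F.~Stephan and C.~Tan. Languages given by finite automata over
the unary alphabet. \emph{FSTTCS}, 2023. Full version: arXiv:2302.06435.

\bibitem{De17} M.~D\k{e}bski. Master's thesis, 2017. Cited after \cite{CDG23}.

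\bibitem{FK17} H.~Fernau and A.~Krebs. Problems on finite automata and the
exponential time hypothesis. \emph{Algorithms}, 10(1):24, 2017.

\bibitem{Ga26} S.~Gaspers. Monotone local search with sample-dependent running
times. arXiv:2611.01774, 2026.

\bibitem{GJPW18} M.~G\"o\"os, T.~S.~Jayram, T.~Pitassi and T.~Watson.
Randomized communication versus partition number. \emph{ACM Transactions on
Computation Theory}, 10(1), 2018.

\bibitem{GKY22} M.~G\"o\"os, S.~Kiefer and W.~Yuan. Lower bounds for
unambiguous automata via communication complexity. \emph{ICALP}, 2022.

\bibitem{GPW18} M.~G\"o\"os, T.~Pitassi and T.~Watson. Deterministic
communication vs.\ partition number. \emph{SIAM Journal on Computing}, 47(6),
2018.

\bibitem{Ha18} I.~Haviv. On minrank and the Lov\'asz theta function.
\emph{APPROX}, 2018.

\bibitem{JMR91} T.~Jiang, E.~McDowell and B.~Ravikumar. The structure and
complexity of minimal NFA's over a unary alphabet. \emph{International Journal
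of Foundations of Computer Science}, 2(2), 1991.

\bibitem{MIT26} MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei,
T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{OA26} OpenAI. The Exponential Time Hypothesis is false. Preprint,
\texttt{github.com/openai/math}, 25 October 2026.

\bibitem{Pa26} C.~Pabbaraju. Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem{Ra18} M.~Raskin. A superpolynomial lower bound for the size of
non-deterministic complement of an unambiguous automaton. \emph{ICALP}, 2018.

\bibitem{SS26} C.~Strassle and B.~Subercaseaux. Simulating nondeterministic
Turing machines in subexponential deterministic time. arXiv:2611.11832, 2026.

\bibitem{To09} A.~W.~To. Unary finite automata vs.\ arithmetic progressions.
\emph{Information Processing Letters}, 109(17), 2009.

\end{thebibliography}
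\end{document}
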